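\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GF}{\Gamma_{\F}}
\newcommand{\rk}{{\normalfont(rk)}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Stratified-algebraic and topological K-theory\\ of arbitrary real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
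We compare stratified-algebraic and topological vector bundles on real algebraic varieties that need not be compact. Let $\xi$ be a topological complex vector bundle of constant rank on a variety of dimension $n\geq 2$. We prove that the direct sum of $2^{n-2}$ copies of $\xi$ is isomorphic to a stratified-algebraic vector bundle, and that the number $2^{n-2}$ is optimal for every $n$. For real and quaternionic bundles we determine the optimal number up to factors of $8$ and $2$, respectively. The exponential growth is caused by the behavior at infinity: on a compact variety fewer than $2n$ copies suffice.
\end{abstract}

\section{Introduction and main results}\label{sec-1}

Stratified-algebraic vector bundles were introduced by Kucharz and Kurdyka in \cite{KK1}. The papers \cite{K,KK2} ask how much of the topological K-theory of a compact real algebraic variety these bundles account for. We take up the question for all real algebraic varieties, and find that the answer is quite different once compactness is dropped. The results of this section are proved in Sections~\ref{sec-2}--\ref{sec-4}.

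Our terminology is that of \cite{KK2}. A \emph{real algebraic variety} is an affine real algebraic variety in the sense of \cite{BCR}. It may be singular, reducible or noncompact. Topological terms refer to the Euclidean topology, unless the Zariski topology is named. The letter $\F$ denotes $\R$, $\CB$ or $\HB$, and we write
\begin{equation*}
d(\F)=\dim_\R\F=2^{e(\F)}.
\end{equation*}

A continuous map defined on a variety $X$ is \emph{stratified-regular} if $X$ has a finite partition into Zariski locally closed subvarieties on each of which the map is regular. A topological $\F$-vector subbundle of a product bundle $X\times\F^k$ is \emph{stratified-algebraic} if the corresponding field of orthogonal projections is stratified-regular. A bundle isomorphic to such a subbundle is said to \emph{admit a stratified-algebraic structure}. It then has \emph{property} \rk: each level set of its rank is algebraically constructible.

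Inside the Grothendieck group $K_\F(X)$ of topological $\F$-vector bundles, the stratified-algebraic bundles generate a subgroup $K_{\F\text{-str}}(X)$, and the bundles with property \rk\ generate a subgroup $K^{\mathrm{(rk)}}_\F(X)$. The quotient
\begin{equation*}
\GF(X)=K^{\mathrm{(rk)}}_\F(X)/K_{\F\text{-str}}(X)
\end{equation*}
is finitely generated, because $X$ has the homotopy type of a compact polyhedron.

For compact $X$, Kucharz \cite{K} conjectured that $\GF(X)$ is finite. Kucharz and Kurdyka showed that this is equivalent to a condition on the cohomology of $X$, and they proved it for $\dim X\leq 8$, cf.\ \cite[Theorems~1.3 and~1.6]{KK2}. Our main result needs no hypothesis on $X$. Let $\xi(r)$ be the direct sum of $r$ copies of $\xi$, and set
\begin{equation*}
b(n,\F)=\max\{0,\ n-1-e(\F)\}.
\end{equation*}

\begin{theorem}\label{th-main}
Let $X$ be a real algebraic variety of dimension $n$. For every topological $\F$-vector bundle $\xi$ on $X$ with property \rk, the bundle $\xi(2^{b(n,\F)})$ admits a stratified-algebraic structure. In particular, the group $\GF(X)$ is finite and
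\begin{equation*}
2^{b(n,\F)}\,\GF(X)=0.
\end{equation*}
\end{theorem}

Exponents of this size occur already on nonsingular rational varieties. Put $\R_*=\R\setminus\{0\}$, and regard the projective spaces over $\CB$ and $\HB$ as real algebraic varieties.

\begin{theorem}\label{th-lower}
Let $m$ be a nonnegative integer. If $\F=\CB$ or $\F=\HB$, then
\begin{equation*}
\GF(\PB^1(\F)\times\R_*^m)\cong\bigoplus_{j=1}^m(\Z/2^j)^{\binom mj}.
\end{equation*}
The group $\Gamma_\R(\PB^2(\CB)\times\R_*^m)$ contains an element of order $2^m$.
\end{theorem}

Let $r(n,\F)$ be the least positive integer that annihilates $\GF(X)$ for all real algebraic varieties $X$ of dimension $n$. The two theorems give the following.

\begin{corollary}\label{cor-opt}
For every $n\geq2$,
\begin{equation*}
r(n,\CB)=2^{n-2}.
\end{equation*}
For every $n\geq4$,
\begin{equation*}
2^{n-4}\leq r(n,\HB)\leq2^{n-3}\quad\text{and}\quad 2^{n-4}\leq r(n,\R)\leq2^{n-1}.
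\end{equation*}
\end{corollary}

We have not determined the exact values of $r(n,\HB)$ and $r(n,\R)$.

Theorem~\ref{th-main} also shows that the cohomological condition in \cite[Theorem~1.3]{KK2} is always satisfied. That condition concerns the subgroup $H^{2k}_{\CB\text{-str}}(X;\Z)$ of stratified-$\CB$-algebraic classes, which contains the $k$th Chern class of every stratified-algebraic $\CB$-vector bundle, cf.\ \cite[Section~2]{KK2}.

\begin{corollary}\label{cor-coh}
For every real algebraic variety $X$ and every positive integer $k$, the group $H^{2k}(X;\Z)/H^{2k}_{\CB\text{-}\mathrm{str}}(X;\Z)$ is finite.
\end{corollary}

To see what noncompactness costs, one should compare Corollary~\ref{cor-opt} with the exponent conjectured in \cite{K} for compact varieties. Let $a(n,\F)$ be the least nonnegative integer $a$ with $2^a d(\F)\geq n$. The equality below was obtained in \cite{KK2} for $n\leq7$, and up to a factor of $4$ for $n=8$. We include a short proof for all $n$.

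\begin{theorem}\label{th-compact}
If $X$ is a compact real algebraic variety of dimension $n$, then $2^{a(n,\F)}\GF(X)=0$.
\end{theorem}

The proof of Theorem~\ref{th-main} uses hermitian forms. The method of adjoining square roots of positive functions and descending by trace forms is due to Mah\'e \cite{Ma}. Brumfiel \cite{Br} developed it to show that the map from the Witt group of a real affine variety to its topological K-theory has $2$-primary torsion kernel and cokernel. Karoubi, Schlichting and Weibel \cite{KSW} bounded the exponents, and Benoist and Lerbet \cite{BL} gave exponential lower bounds for the related real cycle class maps. These results do not yield Theorem~\ref{th-main}, since the positive part of an algebraic form need not be stratified-algebraic. We give a criterion for it to be so (Proposition~\ref{prop-local}), and we use a toric compactification to limit the number of square roots to $b(n,\F)$ (Proposition~\ref{prop-roots}). Section~\ref{sec-5} contains the analogous results for $\CB$-line bundles.

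\begin{notation}
The sign $\cong$ means topological isomorphism for bundles and congruence for forms. We write $u\asymp v$ if the ratio of two positive quantities is bounded away from $0$ and $\infty$. For $I\subseteq\{1,\ldots,m\}$ we put $t^I=\prod_{i\in I}t_i$.
\end{notation}

\section{Hermitian matrices and vector bundles}\label{sec-2}

Matrices act on columns, with scalars on the right. Conjugation translates this into the left vector spaces of \cite{KK2}. A \emph{hermitian matrix on $X$} is a map $N$ from $X$ to the hermitian matrices over $\F$ of some fixed size. Its determinant, the product of its eigenvalues, is a polynomial in the entries; for $\F=\HB$ this is the Moore determinant \cite{As}. By the Cayley--Hamilton theorem, $(\det N)N^{-1}$ is also polynomial in the entries.

Where $N$ is continuous and invertible, the eigenvectors with positive eigenvalues span a vector bundle $N^+$. Any subbundle of the same rank on which $N$ is positive definite is isomorphic to $N^+$. The isomorphism class of $N^+$ does not change under continuous congruences, or under homotopies through invertible hermitian matrices.

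Suppose that $N$ is regular, and let $Z\subseteq X$ be an irreducible Zariski closed subvariety. The function field $k=\R(Z)$ is formally real, so $\F\otimes_\R k$ is a division algebra, and $N$ defines a hermitian form $N_Z$ over it. If $N_Z$ is nondegenerate, elementary congruences give
\begin{equation*}
N_Z\cong\langle a_1,\ldots,a_l\rangle,\qquad a_i\in k^*,\qquad a_1\cdots a_l=\det N|_Z.
\end{equation*}
The underlying quadratic form $q(N_Z)$ over $k$ is the sum of $d(\F)$ copies of $\langle a_1,\ldots,a_l\rangle$. A hermitian form is isotropic exactly when its quadratic form is. Hence $N_Z$ is hyperbolic, that is, congruent to $\diag(I,-I)$, exactly when $q(N_Z)$ is hyperbolic.

Let $\mathrm I(k)$ be the fundamental ideal of the Witt ring of $k$. We say that $N$ has \emph{level at least} $l$ if $q(N_Z)\in\mathrm I(\R(Z))^l$ for every irreducible $Z$ such that $N_Z$ is nondegenerate.

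\begin{lemma}\label{lem-pfister}
Let $N$ be a regular hermitian matrix on a variety of dimension at most $n$, invertible and of signature $0$ at every point. If $N$ has level at least $n+1$, then $N_Z$ is hyperbolic for every irreducible $Z$.
\end{lemma}

\begin{proof}
Let $k=\R(Z)$. By the Artin--Lang theorem, the signs of $a_1,\ldots,a_l$ in any ordering of $k$ are attained at a point of $Z$ where the diagonalization is defined. So $q(N_Z)$ has signature $0$ in all orderings, and it is torsion by Pfister's local-global principle \cite[Chapter~VIII]{La}. The Tsen--Lang theorem gives $\mathrm I(k(\sqrt{-1}))^{n+1}=0$. This implies that $\mathrm I(k)^{n+1}$ is torsion free, cf.\ \cite[Section~35]{EKM}.
\end{proof}

A continuous semialgebraic function on a closed semialgebraic subset of $\R^\nu$ is bounded by a polynomial $c(1+|x|^2)^p$, cf.\ \cite[Proposition~2.6.2]{BCR}. We use this fact in the following form.

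\begin{lemma}\label{lem-growth}
Let $W$ be a closed semialgebraic subset of $X$, disjoint from a Zariski closed subvariety $Z$, which may be empty. For any continuous semialgebraic function $u$ on $W$, there is a regular function $\varphi\geq0$ on $X$ with $\varphi=0$ on $Z$ and $\varphi>|u|$ on $W$.
\end{lemma}

\begin{proof}
Choose a regular function $f\geq0$ with zero set $Z$. Multiply it by a positive polynomial that exceeds $|u|/f$ on $W$.
\end{proof}

Here is our source of stratified-algebraic bundles. Its proof uses the extension theorem of Koll\'ar and Nowak \cite[Section~2]{KN}: a stratified-regular function on a Zariski closed subvariety of any real algebraic variety $X$ extends to a stratified-regular function on $X$.

\begin{proposition}\label{prop-local}
Let $N$ be an everywhere invertible regular hermitian matrix of size $2s$ on $X$. If $N_Z$ is hyperbolic for every irreducible Zariski closed subvariety $Z$ of $X$, then $N^+$ admits a stratified-algebraic structure.
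\end{proposition}

\begin{proof}
Taking points for $Z$, we see that $N$ has signature $0$ everywhere. We construct, by Noetherian induction, a stratified-algebraic subbundle $P$ of $X\times\F^{2s}$ of rank $s$ on which $N$ is positive definite.

Apply the hypothesis to an irreducible component of $X$. We get a nonempty Zariski open subset $U$ of $X$ and a regular matrix $g$ on $U$ with $g^*Ng=\diag(I,-I)$. So $N$ is positive definite on the algebraic bundle $P_U=g(\F^s\times\{0\})$ over $U$. On $Z=X\setminus U$, a bundle $P_Z$ of the required kind exists by induction.

Let $S$ be the stratified-regular matrix on $Z$ that is $1$ on $P_Z$ and $-1$ on the $N$-orthogonal complement of $P_Z$. The matrix $NS$ is hermitian and positive definite. Extend it to a stratified-regular hermitian matrix $H$ on $X$. The set where $H$ is not positive definite is closed, semialgebraic and disjoint from $Z$. After adding a matrix $\varphi I$ given by Lemma~\ref{lem-growth}, we may therefore assume that $H$ is positive definite on $X$.

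On $Z$ the matrix $2H+HN^{-1}H=2NS+N$ is positive definite. Let $W$ be the subset of $X$ where $2H+HN^{-1}H$ is not positive definite. Apply Lemma~\ref{lem-growth} to the function $\|H^{-1}\|\,\|HN^{-1}H\|$ on $W$, and put $\chi=1/(1+\varphi)$. Then $0<\chi\leq1$, $\chi=1$ on $Z$, and $2H+\chi HN^{-1}H$ is positive definite on $X$. On $W$ this holds by the choice of $\varphi$, and elsewhere by convexity. The matrix $G=I+\chi N^{-1}H$ satisfies
\begin{equation*}
G^*NG-N=\chi\,(2H+\chi HN^{-1}H)>0.
\end{equation*}
Hence $G$ is injective on $P_U$, and $N$ is positive definite on $G(P_U)$. Define $P=G(P_U)$ over $U$ and $P=P_Z$ over $Z$.

Only the continuity of $P$ at a point $z\in Z$ remains to be checked. Let $x_i\in U$ tend to $z$. After passing to a subsequence, $P_U(x_i)$ tends to an $s$-dimensional subspace $L$, on which $N(z)$ is nonnegative. The matrix $G(z)=I+S(z)$ has image $P_Z(z)$, and $N(z)$ is negative definite on its kernel. So $G(z)$ is injective on $L$, and $P(x_i)$ tends to $G(z)L=P_Z(z)$.
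\end{proof}

Our next aim is to represent a given bundle by a hermitian matrix. Since the Weierstrass theorem requires compactness, we first extend the bundle to infinity.

\begin{lemma}\label{lem-cube}
Let $\xi$ be a topological $\F$-vector bundle of constant rank on $X$. Then $X$ can be embedded as an algebraic subset of some $\R^\nu$ in such a way that $\xi$ extends to the closure $X^*$ of $X$ in the cube $[-\infty,\infty]^\nu$.
\end{lemma}

\begin{proof}
View a Grassmannian as the set $\mathcal J$ of hermitian involutions of given size and signature. The variety $X$ has a semialgebraic deformation retraction onto a compact semialgebraic subset \cite[Corollary~9.3.7]{BCR}. Therefore $\xi\cong J^+$ for a continuous semialgebraic map $J\colon X\to\mathcal J$.

Start with any embedding of $X$ as an algebraic set. We claim that two disjoint closed semialgebraic subsets of $X$ have disjoint closures in the cube once suitable polynomials are added as new coordinates. By the finiteness theorem \cite[Theorem~2.7.2]{BCR}, we may assume that the sets are $\{f_1\geq0,\ldots,f_k\geq0\}$ and $\{f_{k+1}\geq0,\ldots,f_l\geq0\}$ with polynomials $f_i$. The function $\min_if_i$ is negative on $X$, so there is a positive polynomial $c$ with $\min_i cf_i\leq-1$ on $X$. Add the $cf_i$ as coordinates. The last inequality persists on $X^*$, which proves the claim. Adding further coordinates keeps the closures disjoint.

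Cover $\mathcal J$ by finitely many closed semialgebraic sets $C_i$ of diameter at most $1/4$ in the operator norm. Apply the claim to $J^{-1}(C_i)$ and $J^{-1}(C_j)$ for all disjoint pairs $C_i,C_j$. Then each point of $X^*$ has a neighborhood on whose intersection with $X$ the map $J$ varies by at most $1/2$. A partition of unity gives a continuous hermitian matrix $J_1$ on $X^*$ with $\|J_1-J\|\leq1/2$ on $X$. It is invertible on $X^*$, and $J_1^+$ extends $\xi$.
\end{proof}

The next lemma is a form of the good compactification theorem \cite{DP,Te}. We recall its proof, and refer to \cite{CLS} for toric varieties.

\begin{lemma}\label{lem-toric}
Let $V$ be a closed complex subvariety of $(\CB^*)^\nu$ of dimension at most $n$. There is a nonsingular projective toric variety $\T\supseteq(\CB^*)^\nu$ with the following properties. The coordinates $z_j$ extend to morphisms $\T\to\PB^1$, and $\dim(\overline V\cap\overline O)\leq n-c$ for every orbit $O$ of codimension $c$. In particular, the intersection is empty if $c>n$.
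\end{lemma}

\begin{proof}
For each set of $n+1$ coordinates, choose a nonzero polynomial in these coordinates vanishing on $V$. Consider the coordinate hyperplanes and the hyperplanes $(\alpha-\beta)^\perp$, where $\alpha\neq\beta$ are exponents occurring in one of these polynomials. Choose a smooth projective fan in which every cone lies on one side of each of these hyperplanes.

Let $\sigma$ be a cone of dimension greater than $n$. Its span projects onto the space of some $n+1$ coordinates. For the corresponding polynomial, no difference $\alpha-\beta$ vanishes on $\sigma$. Hence one of its monomials dominates all the others along the orbit of $\sigma$, and $\overline V$ misses this orbit.

For $c\leq n$ we use descending induction. An irreducible component of $\overline V\cap\overline O$ of dimension $l>0$ is complete, so it is not contained in the affine variety $O$. It therefore meets the closure of an orbit of codimension $c+1$, which is a Cartier divisor in $\overline O$, in dimension at least $l-1$. Thus $l-1\leq n-c-1$.
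\end{proof}

Given positive regular functions $\rho_1,\ldots,\rho_m$ on $X$, put
\begin{equation}\label{eq-Y}
\begin{aligned}
Y&=\{(x,t)\in X\times\R^m\mid t_i^2=\rho_i(x)\text{ for all }i\},\\
\Omega&=\{(x,t)\in Y\mid t_i>0\text{ for all }i\}.
\end{aligned}
\end{equation}
The variety $Y$ is a disjoint union of $2^m$ sheets, each homeomorphic to $X$. We identify the sheet $\Omega$ with $X$.

\begin{proposition}\label{prop-roots}
Let $\xi$ be a topological $\F$-vector bundle of constant rank on a variety $X$ of dimension $n$, and let $m=b(n,\F)$. There exist positive regular functions $\rho_1,\ldots,\rho_m$ on $X$ and a regular hermitian matrix $M$ on $Y$ such that, on $\Omega$, the matrix $M$ is invertible of signature $0$ and $M^+$ is isomorphic to the direct sum of $\xi$ and a trivial bundle.
\end{proposition}

\begin{proof}
Embed $X$ in $\R^\nu$ as in Lemma~\ref{lem-cube}, and put
\begin{equation*}
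p_j=1+x_j^2,\qquad\theta_j=x_j/\sqrt{p_j}.
\end{equation*}
The functions $\theta_j$ identify $X^*$ with a compact semialgebraic subset of $[-1,1]^\nu$. Apply Lemma~\ref{lem-toric} to the Zariski closure $V$ of the image of $p=(p_1,\ldots,p_\nu)$. Then $p$ is a regular map from $X$ to the compact real algebraic variety $\T(\R)$. Its values lie in the closure $\T_+$ of the positive orthant.

\smallskip
\emph{Step 1: the functions $\rho_i$.} Let $D_1,\ldots,D_L$ be the invariant prime divisors of $\T$. Note that $L>\nu\geq m$. For an invariant divisor $A$ without base points, let $\sigma_A$ be the sum of the characters that are sections of $\mathcal O(A)$. In a toric chart these sections are nonnegative on $\T_+$, and one of them equals $1$. So $\sigma_A$ has divisor $-A$ near $\T_+$. Write $D_l=A-A'$ with two such divisors, and put $h_l=\sigma_{A'}/\sigma_A$. This function is regular near $\T_+$, is a local equation of $D_l$ there, and is positive on the positive orthant. We also denote by $h_l$ its composite with $p$, a positive regular function on $X$. If $a_{jl}$ is the order of $z_j$ along $D_l$, then
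\begin{equation}\label{eq-monomial}
p_j\asymp\prod_l h_l^{a_{jl}}\quad\text{on }X.
\end{equation}
Let $\rho_i$ be the $i$th elementary symmetric function of $h_1^{-1},\ldots,h_L^{-1}$, and let $\rho_0=1$.

\smallskip
\emph{Step 2: the deepest corners.} Let $K$ be the closure in $X^*\times\T_+$ of the image of $X$ under $(\theta,p)$. It is a compact semialgebraic set in which $X$ is dense. The projection $K\to\T_+$ has finite fibers, because
\begin{equation}\label{eq-theta}
\theta_j^2=1-1/z_j\quad\text{on }K.
\end{equation}
Let $B\subseteq K$ be the closed set where more than $m$ of the $h_l$ vanish. By Lemma~\ref{lem-toric},
\begin{equation*}
\dim B\leq n-m-1\leq e(\F).
\end{equation*}
The bundle $\xi$ extends to $K$. After adding a trivial bundle to it, we may assume that $\xi\cong J^+|_X$, where $J$ is a continuous map from $K$ to the Grassmannian of hermitian involutions of some size and of signature $0$. This Grassmannian is $e(\F)$-connected, and the pair $(K,B)$ is triangulable. So, after a homotopy, $J$ is constant on $B$.

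\smallskip
\emph{Step 3: approximation.} Consider the finitely many regular functions on $Y$ of the form
\begin{equation*}
g=x_j\,t_1^{\beta_1}\cdots t_m^{\beta_m},\qquad\beta_i\in\Z,\quad|\beta_i|\leq2\max_{j,l}|a_{jl}|.
\end{equation*}
Embed $\T(\R)$ in a Euclidean space. Let $\psi$ be the bounded regular map on $Y$ whose components are those of $p$ and the functions $g/(1+g^2)$. We claim that $J|_\Omega=J'\circ\psi$ for a continuous map $J'$ on the closure of $\psi(\Omega)$. By compactness, it suffices to prove the following: if two sequences in $\Omega$ converge in $K$, to $w$ and $w'$, and $\psi$ has the same limit along both, then $J(w)=J(w')$.

The points $w$ and $w'$ have the same image in $\T_+$. If $w\in B$, then $w'\in B$ and we are done. Assume that $w\notin B$. We show that $w=w'$. By \eqref{eq-theta}, it is enough to see that $\theta_j(w)$ and $\theta_j(w')$ have the same sign whenever $\theta_j(w)\neq0$.

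Pass to a subsequence of the first sequence along which the $h_l$ keep a fixed order, say $h_{l_1}\leq h_{l_2}\leq\cdots$. Along it,
\begin{equation*}
\rho_i\asymp(h_{l_1}\cdots h_{l_i})^{-1},\qquad\text{so}\qquad h_{l_i}\asymp\rho_{i-1}/\rho_i\quad(1\leq i\leq m).
\end{equation*}
Moreover, $h_{l_i}\asymp1$ for $i>m$, since $w\notin B$. Now \eqref{eq-monomial} gives $p_j\asymp\prod_i\rho_i^{-\beta_i}$ with exponents $\beta_i$ in the allowed range. The corresponding function $g$ satisfies $g^2\asymp\theta_j^2\asymp1$, so the limit of $g/(1+g^2)$ is nonzero. It has the same limit along the second sequence. On $\Omega$ the functions $g$ and $\theta_j$ have the same sign, and the claim follows.

By the Weierstrass theorem, there is a hermitian matrix $M'$ with polynomial entries such that $\|M'-J'\|<1$ on the closure of $\psi(\Omega)$. The matrix $M=M'\circ\psi$ has the required properties.
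\end{proof}

Outside $\Omega$ the matrix $M$ may degenerate. The following variant of Mah\'e's construction \cite{Ma} repairs this, one square root at a time, and raises the level as it does so.

\begin{lemma}\label{lem-double}
Let $W$ be a closed semialgebraic subset of a variety $Y$, and let $t$ be a nowhere vanishing regular function on $Y$. Let $N$ be a regular hermitian matrix on $Y$ of level at least $l$, invertible and of signature $0$ on $W\cap\{t>0\}$. Then there is a regular hermitian matrix $N'$ on $Y$ of level at least $l+1$, invertible and of signature $0$ on $W$, such that $N'^+\cong N^+\oplus N^+$ on $W\cap\{t>0\}$ and $N'^+$ is trivial on $W\cap\{t<0\}$.
\end{lemma}

\begin{proof}
Let $\Delta=\det N$. The matrix $N^\#=\Delta^2N^{-1}$ extends to a regular hermitian matrix on $Y$, which vanishes where $\Delta$ does. The set $W\cap\{t>0\}$ is closed, so Lemma~\ref{lem-growth} provides a positive regular function $\varepsilon$ on $Y$ with $\varepsilon^2<t\Delta^2$ on that set. Put
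\begin{equation*}
N'=\begin{pmatrix}N&\varepsilon I\\ \varepsilon I&tN^\#\end{pmatrix}.
\end{equation*}
Where $\Delta\neq0$, the Schur complement of $N$ is $(t\Delta^2-\varepsilon^2)N^{-1}$. Since $N^{-1}$ is congruent to $N$, there is a regular congruence
\begin{equation}\label{eq-schur}
N'\cong N\oplus(t\Delta^2-\varepsilon^2)N.
\end{equation}
This proves the assertions about $W\cap\{t>0\}$.

Multiply both diagonal blocks of $N'$ by a parameter $\tau\in[0,1]$. The four blocks commute and $NN^\#=\Delta^2I$, so the resulting matrix is invertible wherever $\tau^2t\Delta^2-\varepsilon^2\neq0$. This holds on $\{t<0\}$. For $\tau=0$ the signature is $0$ and the positive bundle is trivial, so the same is true of $N'$ on $\{t<0\}$.

Finally, let $Z$ be irreducible with $N'_Z$ nondegenerate. If $\Delta$ vanishes on $Z$, then the lower right block of $N'_Z$ is zero, and $N'_Z$ is hyperbolic. Otherwise $N_Z$ is nondegenerate, and \eqref{eq-schur} shows that $q(N'_Z)$ is the product of $q(N_Z)$ and a binary form. In both cases $q(N'_Z)\in\mathrm I(\R(Z))^{l+1}$.
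\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $m=b(n,\F)$. Assume first that $\xi$ has constant rank. Take $Y$, $\Omega$ and $M$ as in \eqref{eq-Y} and Proposition~\ref{prop-roots}, with $M$ of size $2s$. The function $\delta=(-1)^s\det M$ is positive on $\Omega$. Put
\begin{equation*}
N_0=M\oplus(\delta)\oplus(-1).
\end{equation*}
On $\Omega$ this matrix is invertible of signature $0$, and $N_0^+$ is the sum of $\xi$ and a trivial bundle. It has size $2s+2$ and determinant $(-1)^{s+1}\delta^2$. So each of its nondegenerate diagonalizations has even dimension and trivial discriminant, and lies in the square of the fundamental ideal. Taking $d(\F)$ copies, we see that $N_0$ has level at least $e(\F)+2$.

For $i=1,\ldots,m$ in turn, apply Lemma~\ref{lem-double} with $t=t_i$ and $W=\{t_{i+1}>0,\ldots,t_m>0\}$. We obtain a regular hermitian matrix $N$, invertible and of signature $0$ on all of $Y$, of level at least
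\begin{equation*}
e(\F)+2+m\geq n+1.
\end{equation*}
The bundle $N^+$ is the sum of $\xi(2^m)$ and a trivial bundle on $\Omega$, and it is trivial on the other sheets. By Lemma~\ref{lem-pfister}, $N$ is hyperbolic over the function field of each irreducible subvariety of $Y$.

We now descend to $X$. Denote rings of regular functions by $\mathcal R$. The norm of a nowhere vanishing function on $Y$ vanishes nowhere on $X$. It follows that $\mathcal R(Y)$ is a free $\mathcal R(X)$-module with basis $(t^I)$. Let $\widetilde N$ be the regular hermitian matrix on $X$ with blocks
\begin{equation*}
\widetilde N_{I,I'}(x)=\sum_{y\mapsto x}t^I(y)\,t^{I'}(y)\,N(y).
\end{equation*}
The square matrix $(t^I(y))_{y,I}$ is invertible and depends continuously on $x$. It gives a congruence between $\widetilde N(x)$ and $\bigoplus_{y\mapsto x}N(y)$. Hence $\widetilde N$ is invertible, and $\widetilde N^+$ is the sum of $\xi(2^m)$ and a trivial bundle.

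Let $Z\subseteq X$ be irreducible and $k=\R(Z)$. The algebra $E=k\otimes_{\mathcal R(X)}\mathcal R(Y)$ is a product of fields. These fields are formally real, because the $\rho_i$ are positive in every ordering of $k$. By the real Nullstellensatz, they are function fields of irreducible subvarieties of $Y$. So $N$ has a totally isotropic submodule of half rank over $\F\otimes E$. The form $\widetilde N_Z$ is the trace of $N$ from $E$ to $k$, and the same submodule shows that it is hyperbolic. By Proposition~\ref{prop-local}, the sum of $\xi(2^m)$ and a trivial bundle admits a stratified-algebraic structure.

It remains to cancel the trivial summand and to allow the rank to vary. Let $\xi$ have property \rk. The sets $R_j$ on which its rank equals $j$ are open, closed and algebraically constructible. Add to $\xi$ a bundle that is trivial on each $R_j$, so as to make the rank constant. By the first part, there is a stratified-algebraic bundle $\zeta\subseteq X\times\F^l$ that is isomorphic on each $R_j$ to the sum of $\xi(2^m)$ and a trivial bundle. We may treat each $R_j$ with $j\geq1$ separately. Put $r=2^mj$ and $d=d(\F)$.

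Suppose that $\F\neq\R$. Since $2^md\geq n$, we have $d(r+1)\geq n+2$. If $\zeta$ has rank $r'>r$ on $R_j$, then the union of the subspaces $\zeta_x^\perp$ for $x\in R_j$ is a semialgebraic set of dimension at most $n+d(l-r')<dl$. Choose $v\in\F^l$ outside it. Then $\zeta\cap v^\perp$ is a stratified-algebraic subbundle of $\zeta|_{R_j}$ with trivial quotient of rank $1$. Repeating this, we reach a stratified-algebraic bundle of rank $r$ that is stably isomorphic to $\xi(2^m)$ on $R_j$. On a complex of dimension at most $d(r+1)-2$, stably isomorphic $\F$-vector bundles of rank $r$ are isomorphic \cite[Chapter~9]{Hu}. This settles the cases $\F=\CB$ and $\F=\HB$.

If $\F=\R$ and $n\geq2$, then $\xi(2^{n-1})$ is the real bundle underlying $(\CB\otimes\xi)(2^{n-2})$, so the complex case applies. If $\F=\R$ and $n\leq1$, the reduction of rank works as before, and bundles of a given positive rank are classified by their first Stiefel--Whitney class. The proof is complete.
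\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-coh}]
We argue as in \cite[Lemma~2.17]{KK2}. The variety $X$ has the homotopy type of a finite complex. So for $u\in H^{2k}(X;\Z)$ there are a positive integer $c$ and a $\CB$-vector bundle $\xi$ of constant rank with $c_i(\xi)=0$ for $0<i<k$ and $c_k(\xi)=cu$. By Theorem~\ref{th-main}, the class $c_k(\xi(r))=rcu$ is stratified-$\CB$-algebraic for some $r>0$. Since $H^{2k}(X;\Z)$ is finitely generated, the quotient is finite.
\end{proof}

\section{Lower bounds}\label{sec-3}

In this section $Y$ is one of the varieties $\PB^1(\CB)$, $\PB^1(\HB)$, $\PB^2(\CB)$, with a fixed orientation, and $\dim Y=2k$. A bundle with property \rk\ on $Y\times\R_*^m$ has constant rank. Indeed, one level set of the rank contains a nonempty Zariski open set, and is therefore dense as well as closed.

For a topological $\CB$-vector bundle $\eta$ on $Y\times\R_*^m$, define
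\begin{equation*}
\kappa_\eta\colon\{\pm1\}^m\to\Z,\qquad\kappa_\eta(\epsilon)=\langle c_k(\eta),[Y\times\{\epsilon\}]\rangle.
\end{equation*}
Let $\Phi$ be the group of all functions $\{\pm1\}^m\to\Z$, and let $\Lambda$ be the subgroup generated by the monomials $\epsilon^I$. The next lemma rests on a known principle: a degree that depends algebraically on parameters is a sum of signs of polynomials, cf.\ \cite{PS}.

\begin{lemma}\label{lem-signs}
If $\eta$ is stratified-algebraic, then $\kappa_\eta\in\Lambda$.
\end{lemma}

\begin{proof}
After adding a trivial bundle, we may assume that $\eta$ has rank $r\geq k$. Let $Y'=Y\times\PB^{r-k}(\CB)$. On $Y'\times\R_*^m$, let $\zeta$ be the tensor product of $\eta$ with the dual of the tautological line bundle of $\PB^{r-k}(\CB)$. This bundle is stratified-algebraic, say $\zeta\subseteq Y'\times\R_*^m\times\CB^l$ with orthogonal projection $Q$. Its Euler number on $Y'\times\{t\}$ equals $\kappa_\eta(\sgn t)$.

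The variety $Y'$ contains $\R^{2r}$ as a Zariski open set. Choose a nonzero polynomial $h(y,t)$ such that $U=\{h\neq0\}$ lies in $\R^{2r}\times\R_*^m$, and such that on $U$ the matrix $Q$ and some frame of $\zeta$, together with its dual frame, have entries in $\R[y,t][1/h]$. For $v\in\CB^l$ consider the section $Qv$ of $\zeta$.

The semialgebraic set $\{(y,t,v)\mid Q(y,t)v=0\}$ is a manifold of dimension $m+2l$ over $U$, and it has smaller dimension over the complement of $U$. Apply the semialgebraic Sard theorem to its projection onto the $(t,v)$-space. It follows that we can fix $v$ so that, for all $t$ outside a proper algebraic set, the zeros of $Qv$ on $Y'\times\{t\}$ lie in $U$ and are nondegenerate. In our frame the section is a map $\sigma\colon U\to\R^{2r}$. Put $\Delta=\det(\partial\sigma/\partial y)$. For such $t$, up to a fixed overall sign,
\begin{equation*}
\kappa_\eta(\sgn t)=\sum_{\sigma(y,t)=0}\sgn\Delta(y,t).
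\end{equation*}

The algebra $\R[y,t][1/(h\Delta)]/(\sigma)$ is \'etale over $\R[t]$. After inverting a nonzero polynomial in $t$, it becomes free of finite rank, and the trace form $(u,u')\mapsto\operatorname{Tr}(\Delta uu')$ becomes diagonal, with nonzero polynomials $g_i(t)$ as entries. By Hermite's theorem, the sum above is the signature of this form at $t$. Hence there is a nonzero polynomial $g_0$ such that
\begin{equation*}
\kappa_\eta(\sgn t)=\pm\sum_{i\geq1}\sgn g_i(t)\quad\text{whenever }g_0(t)\neq0.
\end{equation*}
Choose positive integer weights $w_1,\ldots,w_m$ that give distinct weights to the distinct monomials occurring in $g_0,g_1,\ldots$. Substitute $t_j=\epsilon_j\tau^{w_j}$ with $\tau>0$ small. Each $g_i$ then has the sign of its term of least weight, which is $\pm\epsilon^I$ for some $I$. Thus $\kappa_\eta\in\Lambda$.
\end{proof}

The inclusion $\Lambda\subseteq\Phi$ is given by the $m$th tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, a matrix with Smith normal form $\diag(1,2)$. Consequently,
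\begin{equation}\label{eq-quotient}
\Phi/\Lambda\cong\bigoplus_{j=1}^m(\Z/2^j)^{\binom mj}.
\end{equation}
Let $\omega\in\Phi$ be the characteristic function of the point $(1,\ldots,1)$. Its class in $\Phi/\Lambda$ has order exactly $2^m$, since the sum of the values of any element of $\Lambda$ is divisible by $2^m$.

\begin{proof}[Proof of Theorem~\ref{th-lower}]
Let $\F=\CB$ or $\F=\HB$, and let $X=\PB^1(\F)\times\R_*^m$. Each component of $X$ is homotopy equivalent to a sphere of dimension $d(\F)$. The reduced $K_\F$-group of this sphere is infinite cyclic. It is generated by the tautological line bundle $\gamma$, whose top Chern number is $\pm1$. So the rank and the function $\kappa$ of the underlying complex bundle define an isomorphism $K_\F^{\mathrm{(rk)}}(X)\to\Z\oplus\Phi$. By Lemma~\ref{lem-signs}, it maps $K_{\F\text{-str}}(X)$ into $\Z\oplus\Lambda$.

Conversely, write $\PB^1(\F)=\F\cup\{\infty\}$ and define $f_I\colon X\to\PB^1(\F)$ by
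\begin{equation*}
f_I(z,t)=t^I\operatorname{Re}z+(z-\operatorname{Re}z),\qquad f_I(\infty,t)=\infty.
\end{equation*}
This map is stratified-regular, and it has degree $\epsilon^I$ on $\PB^1(\F)\times\{\epsilon\}$. The bundles $f_I^*\gamma$ and the trivial bundles therefore generate $\Z\oplus\Lambda$. The first assertion now follows from \eqref{eq-quotient}.

Next let $X=\PB^2(\CB)\times\R_*^m$. The group $H^2(X;\Z)$ is torsion free, so $c_1(\CB\otimes\xi)=0$ for every real bundle $\xi$. Hence $\xi\mapsto\kappa_{\CB\otimes\xi}$ is additive. By Lemma~\ref{lem-signs}, it induces a homomorphism $\Gamma_\R(X)\to\Phi/\Lambda$. Let $\xi$ be the real bundle underlying the tautological line bundle over the component where all $t_i>0$, and the trivial bundle of rank $2$ elsewhere. Then $\kappa_{\CB\otimes\xi}=\pm\omega$. So the order of $\xi$ in the finite group $\Gamma_\R(X)$ is a multiple of $2^m$.
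\end{proof}

\begin{remark}\label{rem-example}
Let $\lambda$ be the $\CB$-line bundle on $\PB^1(\CB)\times\R_*^m$ that is tautological where all $t_i>0$ and trivial elsewhere. For $m\geq2$, Lemma~\ref{lem-signs} shows that $\lambda(2)$ admits no stratified-algebraic structure. Yet its underlying real bundle is trivial. So the obstruction is invisible to Stiefel--Whitney classes, and compactness cannot be omitted from statement (A) below.
\end{remark}

\section{Compact varieties}\label{sec-4}

A \emph{multiblowup} is a finite composition of blowups with nonsingular centers. We need two results of Kucharz and Kurdyka about a topological $\F$-vector bundle $\xi$ on a compact variety $X$. The first is \cite[Theorem~1.7]{KK1}, and the second is a special case of \cite[Theorem~5.4]{KK1}.
\begin{itemize}
\item[(A)] The bundle $\xi$ admits a stratified-algebraic structure if and only if its underlying real bundle $\xi_\R$ does.
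\item[(B)] Let $\pi\colon X'\to X$ be a multiblowup that is an isomorphism over the complement of a Zariski closed subvariety $C$. If $\xi|_C$ and $\pi^*\xi$ admit stratified-algebraic structures, then so does $\xi$.
\end{itemize}

In the next two lemmas, $Y$ is a compact nonsingular irreducible variety, and all centers of blowups are nowhere dense. The first lemma follows an argument of Bierstone and Milman, cf.\ \cite{BM1,BM2}.

\begin{lemma}\label{lem-nash}
Let $f=(f_0,\ldots,f_l)$ be a Nash map on $Y$ that does not vanish identically on any connected component. There is a multiblowup $\pi\colon Y'\to Y$ such that $[f\circ\pi]$ extends to a Nash map $Y'\to\PB^l(\R)$.
\end{lemma}

\begin{proof}
On a connected component of $Y$, each of the functions $f_i$ and $f_i-f_j$ is either zero or divides a nonzero regular function on $Y$, namely the constant term of an algebraic equation that it satisfies. By Hironaka's theorem \cite{Hi}, a multiblowup $\pi$ gives the product of all these regular functions normal crossings. In suitable local analytic coordinates on $Y'$, each $f_i\circ\pi$ and $(f_i-f_j)\circ\pi$ is then zero or a unit times a monomial. By \cite[Lemma~4.7]{BM1}, the monomials of the nonzero $f_i\circ\pi$ are totally ordered by divisibility. So locally one of the $f_i\circ\pi$ divides all the others.
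\end{proof}

\begin{lemma}\label{lem-split}
{\normalfont(a)} If $\xi$ is a topological $\F$-vector bundle of constant rank on $Y$, then its pullback by some multiblowup is a direct sum of bundles $\F\otimes\lambda_j$, where the $\lambda_j$ are real line bundles.

{\normalfont(b)} If $\lambda$ is a topological real line bundle on $Y$ and $q\geq\dim Y$ is a power of $2$, then the pullback of $\lambda(q)$ by some multiblowup is isomorphic to an algebraic bundle.
\end{lemma}

\begin{proof}
We may assume that the bundles are Nash subbundles of product bundles.

(a) Choose a Nash section of $\xi$ that does not vanish identically on any component. By Lemma~\ref{lem-nash}, after a multiblowup it spans a real Nash line subbundle $\lambda_1$. Split off $\F\otimes\lambda_1$ and use induction on the rank.

(b) Choose a Nash section of $\lambda(q)$ transverse to the zero section. It has finitely many zeros; blow them up. Let $\mu$ be the algebraic line bundle of the exceptional divisor. Dividing the section by the equation of this divisor, we see that the pullback of $\lambda$ is isomorphic to $\mu\otimes\varphi^*\gamma$. Here $\varphi$ is a Nash map to $\PB^{q-1}(\R)$ and $\gamma$ is the tautological bundle. It now suffices to make $\varphi^*\gamma(q)$ trivial by a further multiblowup.

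By Pfister's theorem \cite[Chapter~X]{La}, the form $q\times\langle1\rangle$ over a field is congruent to its multiple by any of its nonzero values. Apply this over $\R(x_2/x_1,\ldots,x_q/x_1)$. We get a $q\times q$ matrix $S(x)$ of rational functions, homogeneous of degree $1$, with $S(x)^{\mathsf T}S(x)=|x|^2I$. The formula
\begin{equation*}
(c_1x,\ldots,c_qx)\longmapsto S(x)c
\end{equation*}
defines a rational isometry from $\gamma(q)$ to $\R^q$. Extend it by zero on the orthogonal complement of $\gamma(q)$ in $(\R^q)^q$. We obtain a matrix $\Theta$ of bounded rational functions on $\PB^{q-1}(\R)$.

Write the entries of $\Theta$ as quotients of regular functions with a common denominator. After composing $\varphi$ with a general projective transformation, we may assume that no component is mapped into the zero set of this denominator. Apply Lemma~\ref{lem-nash} to the denominator and the numerators, composed with $\varphi$. Since $\Theta$ is bounded, $\Theta\circ\varphi$ extends continuously after a multiblowup. The extension restricts to an isometry on the pullback of $\varphi^*\gamma(q)$, which is therefore trivial.
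\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-compact}]
Fix $r=2^{a(n,\F)}$, and put $q=r\,d(\F)\geq n$. As in the proof of Theorem~\ref{th-main}, it is enough to treat bundles $\xi$ of constant rank. We show by induction on $\dim X\leq n$ that $\xi(r)_\R$ admits a stratified-algebraic structure. By (A), this proves the theorem.

The case $\dim X=0$ is trivial. In general, resolve the singularities of $X$ \cite{Hi}, and apply Lemma~\ref{lem-split}(a) on each irreducible component of the resolution. There the pullback of $\xi(r)_\R$ becomes a direct sum of bundles $\lambda_j(q)$. By Lemma~\ref{lem-split}(b), it becomes algebraic after further blowups. The composite multiblowup is an isomorphism over the complement of a Zariski closed subvariety $C$ with $\dim C<\dim X$. The induction hypothesis applies to $C$, and (B) completes the proof.
\end{proof}

\section{Line bundles}\label{sec-5}

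As in \cite[Section~3]{KK2}, let $\Gamma^1_\CB(X)$ be the group of topological $\CB$-line bundles on $X$ under tensor product, modulo those that admit a stratified-algebraic structure. Kucharz \cite[Conjecture~B]{K} conjectured that $2\Gamma^1_\CB(X)=0$ for compact $X$. Here, too, compactness makes an exponential difference.

\begin{theorem}\label{th-line}
Let $X$ be a real algebraic variety of dimension $n\geq2$. Then
\begin{equation*}
2^{n-2}\,\Gamma^1_\CB(X)=0,
\end{equation*}
and for $X=\PB^1(\CB)\times\R_*^{n-2}$ no smaller positive integer annihilates $\Gamma^1_\CB(X)$. If $X$ is compact, then $2\Gamma^1_\CB(X)=0$.
\end{theorem}

\begin{proof}
Let $\lambda$ be a topological $\CB$-line bundle on $X$. If $\lambda(r)$ admits a stratified-algebraic structure, then so does its determinant $\lambda^{\otimes r}$, cf.\ \cite[Proposition~3.1]{KK2}. So the first assertion follows from Theorem~\ref{th-main}.

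For the bundle $\lambda$ of Remark~\ref{rem-example} with $m=n-2$, we have $\kappa_{\lambda^{\otimes r}}=\pm r\omega$. By Lemma~\ref{lem-signs}, the bundle $\lambda^{\otimes r}$ can admit a stratified-algebraic structure only if $2^{n-2}$ divides $r$.

Finally, let $X$ be compact. By resolution of singularities and Lemma~\ref{lem-split}(a), the bundle $\lambda$ becomes the complexification of a real line bundle after a multiblowup that is an isomorphism outside a subvariety of smaller dimension. The pullback of $\lambda^{\otimes2}$ is then trivial. Induction on the dimension, starting from dimension $0$, together with (B), shows that $\lambda^{\otimes2}$ admits a stratified-algebraic structure.
\end{proof}

\end{document}
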